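# Streaming Algorithms That Forget Might as Well Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forget operation resets one coordinate of a streamed frequency vector to zero. We show that algorithms supporting this operation can do essentially nothing but sample.

First, for every problem, including promise and search problems, a $P$-pass $S$-bit algorithm can be simulated exactly by an algorithm that queries $O(PS\log^2 n)$ coordinates in expectation. Multi-pass streaming with forgets is therefore polynomially equivalent to randomized query complexity.

Second, suppose the vector stays within a symmetric capacity, such as a bound on $F_p$. Then one sample-and-hold sketch matches every one-pass algorithm for every symmetric statistic, up to a polylogarithmic factor in space and a factor of two in capacity. The sketch also supports all nondecreasing contractions.

As an application, we determine the space needed to estimate $F_p$ when error is measured against its largest value so far. For $p>1$ it is $\widetilde\Theta(\min\{n,\,n^{1-1/p}\varepsilon^{-\max\{1,2/p\}}\})$. We also close the polynomial gap that Lin, Nguyen, Swartworth, and Woodruff left for general contractions.

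## 1 Introduction

In the streaming model, a vector $x\in\{0,\dots,m\}^n$ starts at zero and changes one coordinate, or *key*, at a time. An algorithm with little memory must report a statistic of $x$, such as $F_p(x)=\sum_i x_i^p$. We consider streams with increments $x_i\gets x_i+1$ and *forgets* $x_i\gets0$. Forgets model erasure requests and the release of resources [PCVM24, CGNS26]. They are nonlinear, because the request does not say how much is removed.

**Forget model.** With unrestricted forgets, relative error for $F_p$ requires linear space [PCVM24], so two weaker goals have been studied.

- The *$\alpha$-RFDS model* promises $F_p(x)\ge(1-\alpha)F_p(f)$, where $f$ counts all increments ever made. Lin, Nguyen, Swartworth, and Woodruff [LNSW25] gave nearly tight bounds in this model.
- The *peak*, or prefix-max, guarantee allows error $\varepsilon$ times the largest value the statistic has reached [CGNS26]. It suits systems in which data arrives and is erased indefinitely. It is achievable in polylogarithmic space for $p\le1$.

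These results treat one statistic at a time. For turnstile streams there is a general theory: every algorithm might as well be a linear sketch [LNW14].

> *Question 1: Is there a canonical form for algorithms that support forgets?*
>
> *Question 2: What does the peak guarantee cost for $F_2$, and for other frequency statistics?*

**More operations.** The work [LNSW25] also allows updates $x_i\gets g(x_i)$, where $g$ is a *contraction* of the nonnegative integers: $g(0)=0$ and $|g(a)-g(b)|\le|a-b|$. We call $g$ *monotone* if it is nondecreasing. Forgetting, decrementing with a floor at zero, halving, and capping are all monotone contractions. The known bounds for contractions are polynomially worse than those for forgets.

> *Question 3: Are these operations harder than forgetting?*

### 1.1 Our Contributions

Throughout, $m=2^L-1\le\mathrm{poly}(n)$.

**Every problem.** A query algorithm reads coordinates of $x$ adaptively and pays only for the number it reads.

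**Theorem 1.** *Let $\mathcal A$ be a $P$-pass $S$-bit algorithm for streams of increments and forgets. For each $x$ there is a distribution $\mathcal D_x$ on streams of length $O(n^3m)$ that end at $x$, such that the following holds. There is a randomized query algorithm that, on every $x$, makes $O(PSL\log n)$ queries in expectation, and whose output has exactly the law of the output of $\mathcal A$ on $\mathcal D_x$.*

So if $\mathcal A$ solves any problem about the final vector with error probability $\delta$, so does the query algorithm. Conversely, $q$ queries can be answered with $q$ passes and $qL$ bits, under any coordinate-wise operations. If the queries are nonadaptive, one pass suffices. Thus, up to logarithmic factors, the least possible product of passes and space lies between the randomized query complexity and its square.

For example, consider a graph decision problem that is invariant under isomorphism, with keys being vertex pairs. After a random relabeling, $q$ queries can be served from the subgraph induced on $2q$ random vertices [GT03]. Hence any $P$-pass $S$-bit algorithm with edge forgets can be replaced by a one-pass algorithm that stores a random induced subgraph in $\widetilde O(P^2S^2)$ bits. Truncating the number of queries adds an arbitrarily small constant to the error.

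**Every frequency statistic.** Frequency estimation usually comes with a bound on how much data is present at once. A *capacity* is a set $K\subseteq\{0,\dots,m\}^n$ closed under permuting and decreasing coordinates, such as $\{x:F_p(x)\le M\}$. A *$K$-stream* keeps its vector in $K$ at all times. Let $2K$ be the capacity on $2n$ keys consisting of all permutations of $(y,z)$ with $y,z\in K$. We extend a symmetric function to $2n$ keys by ignoring $n$ zero coordinates.

**Theorem 2.** *For every capacity $K$ and every $S$, there is a sketch of $O(S\log^6n)$ bits with the following property. Let $F$ be a symmetric partial function from $K$ to $[0,1]$. Suppose a one-pass $S$-bit algorithm estimates $F$ with mean squared error at most $\gamma$ on all $2K$-streams of $O(n^2m)$ increments and forgets that end in the domain of $F$. Then some decoder of the sketch estimates $F$ with mean squared error at most $\gamma+1/\mathrm{poly}(n)$ on all $K$-streams of increments and monotone contractions that end in the domain of $F$.*

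Decision problems are the case $F\in\{0,1\}$. The sketch does not depend on $F$. Up to negligible error, the law of its memory depends only on the current vector, so it really does forget. The theorem also shows that, for symmetric statistics, no monotone contraction is harder than forgetting.

**The peak guarantee.** Let $G$ be nondecreasing with $G(0)=0$, $G(1)=1$, and $G(m)\le\mathrm{poly}(n)$. Write $G(x)=\sum_iG(x_i)$, and define
$$N_M(w)=\min\{n,\lfloor M/G(w)\rfloor\},\qquad B_M(u)=\max_{1\le w\le u}\frac{wN_M(w)}{u},$$
$$\Psi_n(\varepsilon)=\sup\ B_M(u)\cdot\min\Big\{1,\frac{N_M(v)\,\delta^2}{(\varepsilon M)^2}\Big\}.$$
The supremum is over $M\ge1$ and integers $1\le u\le v\le m$ for which $\delta=G(v)-G(v-u)$ satisfies $N_M(v)\delta\ge\varepsilon M$. We call such a triple $(M,u,v)$ *admissible*.

**Theorem 3.** *Let $1/\mathrm{poly}(n)\le\varepsilon\le1/20$. Consider estimating $G(x)$ in one pass with the peak guarantee.*

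*(a) On $n$ keys, $\widetilde O(\Psi_n(\varepsilon/64L))$ bits suffice at all times with high probability, even under monotone contractions.*

*(b) On $2n$ keys, $\Omega(\Psi_n(20\varepsilon)/\log^3n)$ bits are necessary, even with forgets only and success probability $2/3$ at the end of the stream.*

**Corollary 4.** *Fix $p>0$, let $m\ge n$, and let $\varepsilon$ be below a constant depending on $p$. The one-pass space complexity of $F_p$ with the peak guarantee is*
$$\widetilde\Theta(\min\{n,\varepsilon^{-2}\})\quad(p\le1),\qquad\widetilde\Theta\big(\min\{n,\ n^{1-1/p}\varepsilon^{-\max\{1,2/p\}}\}\big)\quad(p>1).$$

Polynomial space therefore begins at $p=1$ rather than $p=2$. For $F_2$ the answer is $\widetilde\Theta(\min\{n,\sqrt n/\varepsilon\})$.

**General operations in the $\alpha$-RFDS model.** For arbitrary contractions, [LNSW25] use $\widetilde O(\varepsilon^{-2-4/p}(1-\alpha)^{-2/p}n^{\max\{0,1-2/p\}})$ bits. We match their lower bounds instead.

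**Theorem 5.** *Fix $p>0$. In the $\alpha$-RFDS model with arbitrary contractions, a $(1\pm\varepsilon)$-approximation to $F_p$ can be computed in one pass with probability $2/3$. The space is $\widetilde O(\varepsilon^{-2}(1-\alpha)^{-1})$ for $p\le2$, and $\widetilde O(\varepsilon^{-2}(1-\alpha)^{-2/p}n^{1-2/p})$ for $p>2$.*

Theorems 1 and 2 use streams that erase far more than they keep, so they do not apply under the $\alpha$-RFDS promise. Their simulations bound queries and space, not time.

### 1.2 Our Techniques

**Hiding a key.** We write the true value of one key at a time, among random values that are later erased. An $S$-bit memory learns about $S/n$ bits about the true key. This does not yet give a query algorithm, because $S/n$ bits allow a bias of $\sqrt{S/n}$.

We therefore hide the key a second time, among many other keys that also appear to be final. The algorithm must now compress its weak evidence again. A martingale argument shows that the bias falls to about $S/n$, which a query made with that probability can reproduce.

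**Digits.** Under a capacity, large values cannot hide among other large values. We write frequencies in a redundant binary notation and deliver each digit in small pieces. The rate at which a digit leaks matches, up to logarithms, the rate at which sample-and-hold can afford to observe it.

### 1.3 Related Work

Sample-and-hold is due to [GM98, EV02], and versions with deletions appear in [GLH07, CCD12]. Our counter extends these to monotone contractions. Subsampling at several rates follows [IW05]. Our telescoping estimators are multilevel Monte Carlo estimators [Gil08], related to the random thresholds of [LNSW25].

Cohen, Gribelyuk, Nelson, and Stemmer [CGNS26] obtain the peak guarantee for Bernstein statistics, even against adaptive adversaries. They list the algorithms of [LNSW25] for $p\le2$ among those with this guarantee. Corollary 4 shows that the two guarantees must be distinguished once $p>1$. Triangle counting with forgets is studied in [CCG+26].

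The closest structural results concern turnstile streams [LNW14, KP20, JLY26]. They rely on updates forming a group, which forgets do not. Theorem 1 resembles query-to-communication lifting [GPW17], but needs no gadget.

We use Hellinger methods from [BJKS04, Jay09]. Comparing a weak channel with an erasure channel, one coordinate at a time, is the "less noisy" method of [PW17]. The distinction between weak and exact queries is studied in [BB20].

### 1.4 Road Map

Section 2 contains preliminaries. Section 3 builds the sketch and proves Theorem 3(a). Section 4 proves Theorem 5. Section 5 proves Theorems 1, 2, and 3(b), and Corollary 4.

## 2 Preliminaries

**Streaming model.** Streams are fixed in advance and have length $\mathrm{poly}(n)$. A deterministic $S$-bit algorithm is an automaton with at most $2^S$ states, one arbitrary transition map per pass, and an arbitrary output map. A randomized algorithm is a distribution over these, so it has a free random string. With an $O(\log n)$-bit position counter it can draw fresh coins from that string.

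"With high probability" means with probability $1-n^{-c}$ for any desired constant $c$. The notation $\widetilde O$ and $\widetilde\Theta$ hides powers of $\log n$.

**Capacities.** Let $N(w)$ be the largest $k$ such that $K$ contains a vector with $k$ entries equal to $w$. We assume $N(1)\ge1$, and set
$$B(u)=\max_{1\le w\le u}wN(w)/u.$$
Then $B\le n$, $B$ is nonincreasing, and $uB(u)$ is nondecreasing. For $K_M=\{x:G(x)\le M\}$ these functions are $N_M$ and $B_M$.

**Information.** Information is measured in nats. Let $H^2(\mu,\nu)=\sum_a(\sqrt{\mu(a)}-\sqrt{\nu(a)})^2$, and let $\mathrm{mmse}(\varphi\mid Y)=\mathbb E(\varphi-\mathbb E[\varphi\mid Y])^2$. We use three standard facts.

- **(F1)** $H$ is a metric. Its square is convex, is at most the KL divergence, and does not increase when a common channel is applied. Consequently, if a fair bit $\beta$ selects the law $\mu_\beta$ of $a$, then $I(\beta;a)\ge H^2(\mu_0,\mu_1)/4$.
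- **(F2)** If the bits $\beta_i$ are independent and $a$ takes at most $2^S$ values, then $\sum_iI(\beta_i;a)\le S\ln2$.
- **(F3)** If $\mathbb Ee^{Y_a}\le e^b$ for every $a$ in a finite set $\Omega$, then $\mathbb EY_\omega\le b+\ln|\Omega|$ for every random $\omega\in\Omega$.

The next lemma is a form of Hellinger subadditivity [Jay09]. Its expectation is taken under only one of the two laws.

**Lemma 6.** *Let $\mu,\nu$ be laws of a sequence $(a_1,\dots,a_T)$, with next-step kernels $\mu_t,\nu_t$. Then $H^2(\mu,\nu)\le10\,\mathbb E_\nu\sum_tH^2(\mu_t,\nu_t)$.*

*Proof.* Work under $\nu$. Put $h_t=H^2(\mu_t,\nu_t)/2$, $\bar h=\mathbb E\sum_t h_t$, and $\rho_t=\sqrt{\mu(a_{\le t})/\nu(a_{\le t})}$. Then $\mathbb E[\rho_t\mid a_{<t}]=\rho_{t-1}(1-h_t)$, and $\rho_t^2$ is a supermartingale.

Let $\tau$ be the first time that $\rho_t\ge2$, or $T$ if there is none. Then $1-\mathbb E\rho_\tau\le2\bar h$, and so $\mathbb E(\rho_\tau-1)^2\le4\bar h$. Since $\rho\le2(\rho-1)^2$ for $\rho\ge2$, we have $\rho_T\ge\rho_\tau-2(\rho_\tau-1)^2$. Hence $H^2(\mu,\nu)=2(1-\mathbb E\rho_T)\le20\bar h$. ∎

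## 3 The Digit Sketch

### 3.1 A Counter That Forgets

Fix a rate $r\in(0,1]$. Mark each of $1,\dots,z$ independently with probability $r$. Let $\pi_z$ be the law of the largest marked index, taken to be $0$ if there is none. If $c\sim\pi_z$, then
$$c\le z,\qquad\Pr[c>0]\le rz,\qquad\Pr[z-c\ge t]\le(1-r)^t.\tag{1}$$

**Lemma 7.** *Under increments and monotone contractions, one can maintain a counter $c$ with law $\pi_z$, where $z$ is the current frequency of the key.*

*Proof.* On an increment, add one to $c$ if $c>0$, and otherwise set $c=1$ with probability $r$. On a monotone contraction $g$, do nothing if $c=0$. If $c>0$ and $g(c)>g(c-1)$, set $c\gets g(c)$. In the remaining case, redraw $c$ from $\pi_{g(c)}$.

For the analysis, view an increment as shifting all indices up and adding a fresh index $1$. View $g$ as deleting each index $y$ with $g(y)=g(y-1)$ and renaming each other index $y$ as $g(y)$. Both operations preserve independent marking. Given $c$, the marks below $c$ are still independent. So the rule gives the conditional law of the new largest mark. ∎

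### 3.2 Sampling Digits

An *expansion* of $x$ is an array of digits $d_{i\ell}\in\{0,1,2,3\}$ with $x_i=\sum_{\ell=0}^{L-1}d_{i\ell}2^\ell$. For a parameter $s\ge1$, define the nondecreasing rates
$$\sigma_\ell=\min\{1,\ s/B(2^\ell)\}.$$
Give the keys independent *levels* $\ell_i\in\{0,\dots,L\}$ with $\Pr[\ell_i\le\ell]=\sigma_\ell$ for $\ell<L$. The *$s$-sample* of $d$ is $(O_1,\dots,O_n)$, where $O_i=(\ell_i,(d_{i\ell})_{\ell\ge\ell_i})$.

The sketch reads the levels from its random string. Let $\lambda=C\log n$ for a large constant $C$. Table $\ell$ runs an independent counter $c_{i\ell}$ of rate $\min\{1,\lambda/2^\ell\}$ for every key with $\ell_i\le\ell$. Only nonzero counters are stored. The sketch aborts if a table exceeds $4L\lambda s$ entries, so it uses $O(s\log^4n)$ bits.

**Lemma 8.** *On a $K$-stream of increments and monotone contractions, the sketch with high probability never aborts. At any given time of any such stream, within $K$ or not, the sketch run without aborting yields with high probability the $s$-sample of an expansion of the current vector. This expansion is independent of the levels.*

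*Proof.* For $x\in K$, at most $N(2^j)$ entries are at least $2^j$. Hence
$$\sum_i\min\{1,x_i/2^\ell\}\le\sum_{j\le\ell}N(2^j)2^{j+1-\ell}\le2LB(2^\ell).$$
By (1), each table has expected size at most $2L\lambda s$. A Chernoff bound and a union bound over tables and times prove the first claim.

Imagine running all counters $c_{i\ell}$, whatever the levels are. By (1), with high probability $x_i-2^\ell<c_{i\ell}\le x_i$ for all $i,\ell$. Put
$$Z_{i\ell}=\max_{k\ge\ell}2^k\lfloor c_{ik}/2^k\rfloor,\qquad Z_{iL}=0.$$
Then $Z_{i\ell}$ is a multiple of $2^\ell$, is nonincreasing in $\ell$, and lies in $(x_i-2^{\ell+1},x_i]$. Also $Z_{i0}=x_i$. So $d_{i\ell}=(Z_{i\ell}-Z_{i,\ell+1})/2^\ell$ is an expansion, and the tables determine its digits with $\ell\ge\ell_i$. If some counter is inaccurate, define $d$ to be the binary expansion. ∎

By Lemma 7, the law of the non-aborting sketch depends only on the current vector.

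### 3.3 Estimating Frequency Sums

*Proof of Theorem 3(a).* Put $\varepsilon'=\varepsilon/64L$ and $s=3\Psi_n(\varepsilon')$. First fix $M$, use the sketch for $K_M$, and suppose the current vector is in $K_M$. Condition on the expansion.

We have $G(x)=\sum_{i,\ell}\delta_{i\ell}$, where $\delta_{i\ell}=G(Z_{i\ell})-G(Z_{i,\ell+1})$ and $Z_{i\ell}=\sum_{k\ge\ell}d_{ik}2^k$. Call $(i,\ell)$ *large* if $d_{i\ell}>0$ and $N_M(Z_{i\ell})\delta_{i\ell}\ge\varepsilon'M$. The estimate is
$$\sum_{(i,\ell)\text{ large}}\delta_{i\ell}\,\mathbf 1[\ell_i\le\ell]/\sigma_\ell.$$

For $1\le v\le x_i$ we have $1/N_M(v)\le1/n+2G(x_i)/M$. Thus, for each $\ell$,
$$\sum_{i:\,Z_{i\ell}>0}1/N_M(Z_{i\ell})\le3.\tag{2}$$
So the terms that are not large cause a bias of at most $3L\varepsilon'M$.

Now take a large term with $\sigma_\ell<1$, and set $u=d_{i\ell}2^\ell$ and $v=Z_{i\ell}$. The triple $(M,u,v)$ is admissible for $\varepsilon'$, and $B_M(u)\ge B_M(2^\ell)/3>\Psi_n(\varepsilon')$. The minimum in the definition of $\Psi_n$ is therefore attained by its second argument. This gives
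$$\delta_{i\ell}^2/\sigma_\ell\le\delta_{i\ell}^2B_M(u)/\Psi_n(\varepsilon')\le(\varepsilon'M)^2/N_M(v).$$
By (2), each level has variance at most $3(\varepsilon'M)^2$. The root mean squared error is at most $4L\varepsilon'M=\varepsilon M/16$. The median of $O(\log n)$ copies is within $\varepsilon M/8$ with high probability.

Run this procedure for every power of two $M$ up to $2nG(m)$. To answer, start at the largest $M$. Halve $M$ as long as its estimate is at most $M/4$ and the copies for $M/2$ exist and have not aborted. This preserves $G(x)\le M$. On stopping, one of three cases holds.

- The estimate exceeds $M/4$. Then $G(x)>M/8$.
- A copy for $M/2$ has aborted. Then the peak exceeds $M/2$.
- $M=1$ and the estimate is at most $1/4$. Then $G(x)=0$, and we output $0$.

In the first two cases the error $\varepsilon M/8$ is at most $\varepsilon$ times the peak. A union bound covers all times. ∎

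## 4 Extension to General Operations

*Proof of Theorem 5.* Contractions satisfy $g(a)\le a$, so $x\le f$. We may assume that we know a power of two $M$ with $F_p(f)\le M\le4F_p(f)$. Indeed, we run all candidates with a fixed space budget and select one using a constant-factor estimate of $F_p(f)$ [Ind06, IW05].

Let $\Lambda=\lfloor(\log_2M)/p\rfloor$. For $0\le\ell\le\Lambda$, let $b_\ell$ be the least power of two that is at least $M2^{-\ell p}$ if $p\le2$, or at least $n^{1-2/p}M^{2/p}4^{-\ell}$ if $p>2$. In both cases $\sum_i\min\{1,f_i^2/4^\ell\}\le b_\ell$.

Hash the keys at random into $[b_0]$, and define level-$\ell$ buckets by reducing modulo $b_\ell$. With high probability, every level-$\ell$ bucket has $\sum\min\{1,f_i^2/4^\ell\}=O(\log n)$. A CountSketch [CCF02] of polylogarithmic size then tracks the increment count of each key in the bucket within $2^\ell/16$ at all times.

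When an increment first brings a key's estimate to $2^\ell/8$ or more, start a counter $c_i$ at $1$ and apply all later updates to it. Other keys have $c_i=0$. Each bucket starts $O(\log n)$ counters. A counter misses fewer than $2^\ell/4$ increments, and contractions do not increase its error. So $|c_i-x_i|<2^\ell/4$.

Let $Z_{i\ell}$ be $\max\{0,c_i-\lfloor2^\ell/4\rfloor\}$ rounded down to a multiple of $2^\ell$, and put $Z_{i,\Lambda+1}=0$. Then $Z_{i0}=x_i$ and $Z_{i\ell}\in(x_i-2^{\ell+1},x_i]$. Hence $\delta_{i\ell}=Z_{i\ell}^p-Z_{i,\ell+1}^p$ vanishes unless $x_i\ge2^\ell$, and $|\delta_{i\ell}|=O(x_i^{p-1}2^\ell)$.

A *level-$\ell$ probe* uses fresh randomness and picks a uniform level-$\ell$ bucket $A$. It maintains the structures for $A$ and for the level-$(\ell+1)$ bucket containing $A$, and returns $b_\ell\sum_{i\in A}\delta_{i\ell}$. The law of $Z_{i\ell}$ is the same in all probes. So the expectations of the probes, summed over $\ell$, telescope to $F_p(x)$. All values are polynomially bounded, so the failure events contribute negligibly.

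A bucket contains $O(\log n)$ nonzero terms. The second moment of a probe is therefore $O(\log n)\,b_\ell\,\mathbb E\sum_i\delta_{i\ell}^2$. Up to the factor $O(\log n)$, this is at most
$$M\sum_{x_i\ge2^\ell}x_i^p(2^\ell/x_i)^{2-p}\le MF_p(x)\qquad(p\le2),$$
$$n^{1-2/p}M^{2/p}\sum_ix_i^{2p-2}\le n^{1-2/p}M^{2/p}F_p(x)^{2-2/p}\qquad(p>2).$$
Since $M\le4F_p(x)/(1-\alpha)$, averaging the stated number of probes per level and applying Chebyshev's inequality proves the theorem. ∎

## 5 Lower Bounds for the Forget Model

Within each step of the streams below, keys are processed in increasing order.

### 5.1 Simulation by Queries

**The distribution $\mathcal D_x$.** There are $n$ phases and a *pool* $U$, initially $[n]$. A phase sets $k=\lceil|U|/2\rceil$. It draws a uniform sequence of distinct keys $i_1,\dots,i_k\in U$ and a uniform index $J\in[k]$. These are its *public data*, and $i_J$ is its *target*.

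The phase has $k$ segments. Segment $j$ acts on $U_j=U\setminus\{i_1,\dots,i_{j-1}\}$ as follows.

1. Forget every key of $U_j$.
2. In steps $\ell=0,\dots,L-1$, increment each key of $U_j$ either $2^\ell$ times or not at all, according to a fresh fair bit.

There is one exception: in segment $J$, the bits of the target are the binary digits of $x_{i_J}$. After the phase, only the target leaves the pool.

A target is never touched after its segment, and every key is a target once. So the stream ends at $x$. Its length is $O(n^3m)$.

**Lemma 9.** *Run a deterministic one-pass $S$-bit algorithm through a phase, starting from any state. Given the public data, let $p^v$ be the law of the final state when the target's value is $v$. Put $\tau=1-\sum_a\min_vp^v(a)$. Then $\mathbb E\tau\le300LS/|U|$, where the expectation is over the public data.*

*Proof.* Given $i_1,\dots,i_k$, let $\nu$ be the process in which all bits are fair, and let $\omega$ be its final state. Given also the state at the start of segment $j$, let $\nu_j$ be the law of the $L$ states reached after the steps of that segment. Let $\mu_{j,v}$ be the same law when the bits of $i_j$ spell $v$. Put $e_j=\max_vH^2(\mu_{j,v},\nu_j)$.

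Consider one step from a fixed state. Fixing the bit of key $i$ changes the law of the next state by at most $2I(\text{bit of }i;\text{next state})$ in $H^2$, by (F1). By (F2), these quantities sum to at most $2S\ln2$ over $i\in U_j$. Under $\nu$, given $i_1,\dots,i_{j-1}$, the key $i_j$ is uniform in $U_j$ and independent of all states through segment $j$. Since $|U_j|\ge|U|/2$, Lemma 6 gives $\mathbb Ee_j\le28LS/|U|$. Hence
$$\mathbb E\sum_je_j\le28LS.\tag{3}$$

Now fix $i_1,\dots,i_k$. Since $\nu_j$ is the average of the $\mu_{j,v}$, the likelihood ratio $R_{j,v}=\mu_{j,v}/\nu_j$ has conditional mean one under $\nu$. When $J=j$, we have $p^v(a)=\mathbb E_\nu[R_{j,v}\mathbf 1\{\omega=a\}]$. Let $v_j(a)$ minimize this over $v$, and let $\tau_j$ be the value of $\tau$ when $J=j$. Then
$$\sum_j\tau_j=\mathbb E_\nu\sum_j\big(1-R_{j,v_j(\omega)}\big).\tag{4}$$

For every $R\ge0$,
$$e^{1-R}\le1+(1-R)+5(\sqrt R-1)^2.$$
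To check this, bound $e^{1-R}-1-(1-R)$ by $(1-R)^2$ on $[0,1]$, by $(1-R)^2/2$ on $[1,4]$, and by $R-1$ beyond $4$.

Thus, for each fixed state $a$, the expectation of $e^{1-R_{j,v_j(a)}}$ given the earlier segments is at most $e^{5e_j}$. Iterating over $j$ gives
$$\mathbb E_\nu\exp\sum_j\big(1-R_{j,v_j(a)}-5e_j\big)\le1.$$
By (F3) and (4), $\sum_j\tau_j\le S\ln2+5\,\mathbb E_\nu\sum_je_j$. Average over $i_1,\dots,i_k$, apply (3), and divide by $k\ge|U|/2$. ∎

*Proof of Theorem 1.* The query algorithm draws the random string of $\mathcal A$, so we may assume $\mathcal A$ is deterministic. It also draws all public data. Given these, the phases use independent bits, and phase $t$ depends on $x$ only through the value $y_t$ of its target.

A *history* $h$ of phase $t$ lists its entering and leaving states in the passes run so far. Let $p_t^v(h)$ be the probability that the phase's updates, generated with target value $v$, produce all the listed transitions. Put $\kappa_t(h)=\min_vp_t^v(h)$. By independence, a prefix of the execution with histories $h_1,\dots,h_n$ has probability $\prod_tp_t^{y_t}(h_t)$.

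**The simulation.** We generate the states at phase boundaries in execution order. Every phase starts *closed*. Suppose phase $t$ is next and has history $h$. Write $ha$ for $h$ extended by the current entering state and a leaving state $a$. Since $\sum_ap_t^v(ha)=p_t^v(h)$ for all $v$, we have $\sum_a\kappa_t(ha)\le\kappa_t(h)$.

- If $t$ is closed, choose each $a$ with probability $\kappa_t(ha)/\kappa_t(h)$ and keep $t$ closed. With the remaining probability, query $y_t$ and *open* $t$.
- If $t$ is open, whether newly or not, choose $a$ with probability proportional to $p_t^{y_t}(ha)-\kappa_t(ha)$.

We claim that the probability of producing given histories with open set $O$ is
$$\prod_{t\notin O}\kappa_t(h_t)\prod_{t\in O}\big(p_t^{y_t}(h_t)-\kappa_t(h_t)\big).$$
This follows by induction, since a step changes only the factor of $t$. The closed case is immediate. In the open case, the mass that reaches the second rule is
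$$\big(p_t^{y_t}(h)-\kappa_t(h)\big)+\Big(\kappa_t(h)-\sum_a\kappa_t(ha)\Big)=\sum_a\big(p_t^{y_t}(ha)-\kappa_t(ha)\big),$$
as required.

Summing over $O$ shows that the simulation is exact. It also shows that the expected number of queries is $\mathbb E\sum_tC_t$, where
$$C_t=1-\kappa_t(h_t)/p_t^{y_t}(h_t)\in[0,1]$$
is evaluated on the complete histories of the true execution on $\mathcal D_x$.

**Counting queries.** Let $c=(c_1,\dots,c_P)$ be any tuple of states. Run all $P$ passes simultaneously, starting pass $r$ from $c_r$. This is a one-pass algorithm with $PS$ bits. Define $C_t(c)$ from its histories by the same formula.

Given the earlier phases and the public data of phase $t$, the expectation of $C_t(c)$ is exactly the quantity $\tau$ of Lemma 9. Given only the earlier phases, it is therefore at most $300LPS/(n-t+1)$. Since $e^z\le1+2z$ on $[0,1]$,
$$\mathbb E\exp\sum_tC_t(c)\le\exp\big(600LPS(1+\ln n)\big).$$
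Finally, $C_t=C_t(c)$ when $c$ lists the true starting states of the passes. There are at most $2^{PS}$ tuples, so (F3) gives $\mathbb E\sum_tC_t=O(PSL\log n)$. ∎

### 5.2 Simulation by the Digit Sketch

Fix a deterministic one-pass $S$-bit algorithm on $2n$ keys.

**Rounds.** A *round* on a key set $V$ with weight $w$ draws independent fair bits $\theta_k,\beta_k$ for $k\in V$. It sets
$$(a_k,b_k)=\begin{cases}(\beta_k,1)&\text{if }\theta_k=1,\\(0,\beta_k)&\text{if }\theta_k=0.\end{cases}$$
It first increments each key $a_kw$ times, and then forgets each key with $b_k=1$. Thus it erases everything it inserts. Its transcript consists of $\theta$ and the states after these two steps.

In an *$(i,a)$-exceptional* round, $(a_i,b_i)$ is replaced by $(a,0)$, where $a\in\{0,1\}$. Key $i$ then gains $aw$ and is not forgotten.

**Lemma 10.** *From any starting state, let $\nu$ and $\mu_{i,a}$ be the laws of the transcripts of an ordinary and an $(i,a)$-exceptional round. Then $\sum_{i\in V}\max_aH^2(\mu_{i,a},\nu)\le60S$.*

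*Proof.* Fix $i$ and the bits $\theta_k$ for $k\ne i$. Let $\nu_{ab}$ be the law of the two states when $(a_i,b_i)=(a,b)$. Put $X_i=H^2(\nu_{01},\nu_{11})$ and $Y_i=H^2(\nu_{00},\nu_{01})$. By (F1),
$$I(\beta_i;\text{states}\mid\theta)\ge\mathbb E(X_i+Y_i)/8.$$
The two states take at most $2^{2S}$ values, so (F2) gives $\sum_i\mathbb E(X_i+Y_i)\le12S$.

Given $\theta$, the other keys' increments are independent of their forgets. So the law of the first state depends on $a$ but not on $b$, and the kernel from the first state to the second depends on $b$ but not on $a$. Hence $H^2(\nu_{00},\nu_{10})=H^2(\nu_{01},\nu_{11})=X_i$.

Any two of the four laws are therefore within $(2\sqrt{X_i}+\sqrt{Y_i})^2\le5(X_i+Y_i)$ in $H^2$. Given $\theta$, an ordinary round is a mixture of two of them. Convexity and averaging over $\theta$ finish the proof. ∎

**The stream.** Let $w_\ell$ be the smallest power of two in $[1,2^\ell]$ that maximizes $wN(w)$, and put $N_\ell=N(w_\ell)$. Then $n\ge N_0\ge N_1\ge\dots\ge1$, and
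$$w_\ell N_\ell\ge2^\ell B(2^\ell)/2.\tag{5}$$

Let $d$ be an expansion of $x\in K$, with rows $d_1,\dots,d_n$. There are $n$ phases and a pool $U$, initially $[2n]$. Phase $j$ draws a uniformly random chain and target
$$U\supseteq V_0\supseteq\dots\supseteq V_{L-1}\ni i,\qquad|V_\ell|=N_\ell.$$
It runs stages $\ell=0,\dots,L-1$. Stage $\ell$ has $3\cdot2^\ell/w_\ell$ rounds on $V_\ell$ with weight $w_\ell$. The first $d_{j\ell}2^\ell/w_\ell$ rounds are $(i,1)$-exceptional, and the rest are $(i,0)$-exceptional. Then $i$, which now holds $x_j$, leaves the pool.

At all times, the past and current targets hold a vector dominated by a permutation of $x$. Apart from them, at most $N_\ell$ keys are nonzero, each with value at most $w_\ell$. So this is a $2K$-stream. It has length $O(n^2m)$ and ends at a permutation of $x$ padded with zeros.

The transcript of a phase consists of its chain, its target, and its round transcripts. Let $\omega_j$ collect the transcripts of the first $j$ phases.

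**Lemma 11.** *Fix $\omega_{j-1}$, and let $W_e$ be the law of the transcript of phase $j$ when $d_j=e$. If $e$ and $e'$ agree in all positions above $\ell$, then*
$$H^2(W_e,W_{e'})\le\eta_\ell:=14400\,LS/B(2^\ell).$$

*Proof.* The stages above $\ell$ apply the same channel in both cases. So it suffices to compare the transcripts through stage $\ell$. Let $\nu$ be their law when every round is ordinary.

Under $\nu$, consider the start of a round in stage $k$. Given $V_0,\dots,V_k$ and the rounds so far, the target is uniform in $V_k$. By Lemma 10, making this round exceptional has expected cost at most $60S/N_k$ in $H^2$. By Lemma 6 and (5), each of the two truncated laws is within
$$10\sum_{k\le\ell}\frac{3\cdot2^k}{w_k}\cdot\frac{60S}{N_k}\le\frac{3600\,LS}{B(2^\ell)}$$
of $\nu$ in $H^2$. The triangle inequality costs a factor of four. ∎

Take $s=57600L^2S$, so that $\sigma_\ell=\min\{1,4L\eta_\ell\}$.

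**Lemma 12.** *Let $e$ be a random digit string with any law, and let $\psi$ be any real function of $e$. Let $W$ have conditional laws $W_e$ as in Lemma 11. Let $O$ be the observation of $e$ in an $s$-sample. Then $\operatorname{Var}\mathbb E[\psi\mid W]\le\operatorname{Var}\mathbb E[\psi\mid O]$.*

*Proof.* Write $\|\cdot\|$ for the $L^2$ norm. The functions $\psi_\ell=\mathbb E[\psi\mid e_{\ge\ell}]-\mathbb E[\psi\mid e_{>\ell}]$ are orthogonal and sum to $\psi-\mathbb E\psi$. Therefore
$$\operatorname{Var}\mathbb E[\psi\mid O]=\sum_\ell\sigma_\ell\|\psi_\ell\|^2.\tag{6}$$

Condition on $e_{>\ell}$. Then $\psi_\ell$ has mean zero. Also, by convexity, every $W_e$ is within $\eta_\ell$ of the average law $\overline W$ in $H^2$. For each outcome $a$, Cauchy–Schwarz gives
$$\big(\mathbb E_e[\psi_\ell W_e(a)]\big)^2=\big(\mathbb E_e[\psi_\ell(W_e(a)-\overline W(a))]\big)^2\le4\overline W(a)\,\mathbb E_e\Big[\psi_\ell^2\Big(\sqrt{W_e(a)}-\sqrt{\overline W(a)}\Big)^2\Big].$$
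Divide by $\overline W(a)$, sum over $a$, and remove the conditioning. This yields
$$\|\mathbb E[\psi_\ell\mid W,e_{>\ell}]\|^2\le4\eta_\ell\|\psi_\ell\|^2.\tag{7}$$

Let $\ell^*$ be the least level with $\sigma_{\ell^*}=1$, or $L$ if there is none. Revealing $e_{\ge\ell^*}$ can only increase the variance of a conditional expectation. Hence
$$\operatorname{Var}\mathbb E[\psi\mid W]\le\sum_{\ell\ge\ell^*}\|\psi_\ell\|^2+\Big\|\sum_{\ell<\ell^*}\mathbb E[\psi_\ell\mid W,e_{\ge\ell^*}]\Big\|^2.$$
For $\ell<\ell^*$, the string $e_{>\ell}$ includes $e_{\ge\ell^*}$. So Cauchy–Schwarz and (7) bound the last term by $\sum_{\ell<\ell^*}4L\eta_\ell\|\psi_\ell\|^2$. Compare with (6). ∎

**Proposition 13.** *Let $F$ be a real symmetric partial function on $K$. Suppose a randomized one-pass $S$-bit algorithm estimates it with mean squared error at most $\gamma$ on the streams of Theorem 2. Then, for every prior on expansions of vectors in its domain, the $s$-sample satisfies $\mathrm{mmse}(F\mid O_1,\dots,O_n)\le\gamma$.*

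*Proof.* Draw $d$ from the prior and generate the stream above. Fix the algorithm's random string so that its average squared error is at most $\gamma$. Its output is a function of $\omega_n$, so $\mathrm{mmse}(F\mid\omega_n)\le\gamma$.

Draw the levels independently of everything else. Fix $j$ and condition on $Y=(\omega_{j-1},O_{j+1},\dots,O_n)$. Both the transcript of phase $j$ and $O_j$ then depend on $d$ only through $d_j$. Apply Lemma 12 to the conditional law of $d_j$, with $\psi=\mathbb E[F\mid Y,d_j]$. This gives
$$\mathrm{mmse}(F\mid\omega_{j-1},O_j,\dots,O_n)\le\mathrm{mmse}(F\mid\omega_j,O_{j+1},\dots,O_n).$$
Chain these inequalities over $j=1,\dots,n$. ∎

*Proof of Theorem 2.* There are finitely many expansions and finitely many samples. Decoders from samples to $[0,1]$ form a compact convex set. The mean squared error is convex in the decoder and linear in the prior.

By Proposition 13 and the minimax theorem, a single decoder has error at most $\gamma$ on every expansion of every vector in the domain of $F$. Lemma 8 supplies its input with high probability, using $O(s\log^4n)=O(S\log^6n)$ bits. ∎

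### 5.3 Frequency Sums and Moments

*Proof of Theorem 3(b).* Fix a triple $(M,u,v)$ admissible for $20\varepsilon$, and put $k=N_M(v)$. On a $2K_M$-stream the peak is at most $2M$. Take the median of $O(\log n)$ copies of an $S$-bit algorithm and clip it to $[0,M]$. This estimates $G$ on $K_M$ with mean squared error at most $5\varepsilon^2M^2$. So Proposition 13 applies with $s=O(S\log^3n)$.

Use the following prior. Draw $q$ uniformly from $[0,1]$. Independently give each of $k$ fixed keys the value $v$ with probability $q$, and $v-u$ otherwise. All other keys are zero.

Expand $v-u$ in binary, and expand $v$ by adding the binary digits of $u$ to it without carrying. The two expansions agree above $\ell=\lfloor\log_2u\rfloor$. So a key reveals anything only if its level is at most $\ell$. This has probability $\sigma=\sigma_\ell\le s/B_M(u)$. We let such keys reveal their values completely.

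If $t$ keys are revealed, the expected posterior variance of $q$ is $1/(6(t+2))$. Since $\mathbb E[q(1-q)]=1/6$, the expected posterior variance of $G(x)$ is
$$\delta^2\Big(\frac{k-t}{6}+\frac{(k-t)^2}{6(t+2)}\Big)=\frac{\delta^2(k-t)(k+2)}{6(t+2)}.$$
This is convex in $t$, and $\mathbb Et=\sigma k$. If $\sigma\le1/2$, Jensen's inequality gives
$$5\varepsilon^2M^2\ge\frac{\delta^2k^2}{12(\sigma k+2)}.$$
Since $k\delta\ge20\varepsilon M$, this forces $\sigma\ge k\delta^2/(120\varepsilon^2M^2)$. In either case,
$$s\ge\tfrac12B_M(u)\min\{1,\ k\delta^2/(20\varepsilon M)^2\}.$$
Take the supremum over admissible triples. ∎

*Proof of Corollary 4.* We compute $\Psi_n(\varepsilon)$ for $G(v)=v^p$, up to constants depending on $p$.

**Upper bounds.** We have $\delta\le\max\{1,p\}v^{p-1}u$ and $N_M(v)\le M/v^p$. Hence
$$\frac{N_M(v)\delta^2}{(\varepsilon M)^2}=O\Big(\frac{v^{p-2}u^2}{\varepsilon^2M}\Big).$$
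Always $B_M(u)\le n$. For $p\le1$ we also have $B_M(u)\le M/u^p$, so every term is $O(\varepsilon^{-2})$.

For $p>1$, put $t=u/M^{1/p}$ and $q=\min\{p,2\}$. Since $wN_M(w)\le\min\{nw,Mw^{1-p}\}\le n^{1-1/p}M^{1/p}$, we get $B_M(u)\le n^{1-1/p}/t$. Since $u\le v\le M^{1/p}$, we get $v^{p-2}u^2/M\le t^q$. Every term is therefore
$$O\big(n^{1-1/p}\,t^{-1}\min\{1,t^q/\varepsilon^2\}\big)=O(n^{1-1/p}\varepsilon^{-2/q}).$$

**Lower bounds.** The following admissible triples match these bounds.

- For $p\le1$, take $M=\min\{n,\lfloor\varepsilon^{-2}\rfloor\}$ and $u=v=1$. The term equals $M$.
- For $1<p\le2$, take $M=n$ and $u=v=\lceil(\varepsilon^2n)^{1/p}\rceil$. Then $N_M(v)\delta\ge n/2$ and $N_M(v)\delta^2\ge\varepsilon^2n^2/2$. The term is at least $n/(2u)$.
- For $p>2$, take $M=n$, $v=\lfloor n^{1/p}\rfloor$, and $u=\lceil2^p\varepsilon v\rceil$. Then $\delta\ge v^{p-1}u\ge\varepsilon n$. The term is at least $n/u$.

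Now apply Theorem 3, using $\lfloor n/2\rfloor$ in place of $n$ for part (b). ∎
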